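\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[Integral lifts of the cohomology of planar trivalent graphs]{Integral Lifts of the Cohomology of Planar Trivalent Graphs with Perfect Matchings}
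\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge defined a cohomology with $\BZ_2$ coefficients for a planar trivalent graph with a perfect matching, proved that it is independent of the embedding, and conjectured that it lifts to $\BZ$. We work over an arbitrary Frobenius algebra $R[x]/(x^2-hx-t)$ and prove that the cochain complex is independent of the embedding whenever $2x-h$ divides $2$. This gives invariant lifts to integer coefficients. The divisibility condition is necessary and sufficient for invariance under all mutations. It fails for $\BZ[x]/(x^2)$. For that lift we prove, over every field, that the Poincar\'e polynomial is independent of the embedding modulo $1-z^2q^2$.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's construction carries over from link diagrams to graphs. In \cite{B}, Baldridge resolved the matching edges of a plane trivalent graph and obtained a bigraded complex over $\BZ_2$ that categorifies the $2$-factor polynomial. His main theorem says that this complex depends only on the abstract graph $G$ and the perfect matching $M$. The difficulty is the $2$-flip, which changes the embedding along a two-edge cut, and his proof for this move uses characteristic $2$ throughout. At the end of \cite[Section 7]{B} he conjectures that there is a complex with integer coefficients that is invariant under $2$-flips. This paper constructs such complexes.

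\subsection{Statements of the main theorems}
Let $R$ be a commutative ring, let $h,t\in R$, and put
\[ V=R[x]/(x^2-hx-t). \]
Section~\ref{sec:theory} attaches a complex $C(\Gamma;V)$, with cohomology $H(\Gamma;V)$, to each plane drawing $\Gamma$ of $(G,M)$. If $R$ is graded with $h$ and $t$ in degrees $-2$ and $-4$, the complex is bigraded. Baldridge's complex is the case $V=\BZ_2[x]/(x^2)$.

\begin{Theorem}\label{thm:flip}
Suppose that $2x-h$ divides $2$ in $V$. Then $C(\Gamma;V)$ depends, up to isomorphism, only on the pair $(G,M)$. In the graded case the isomorphisms preserve both gradings. In particular, the following complexes are invariants of $(G,M)$.
\begin{enumerate}
\item For $V=\BZ[x]/(x^2-2x)$, a complex of free abelian groups whose reduction modulo $2$ is Baldridge's complex.
\item For $R=\BZ[h,r]/(hr-2)$ and $t=0$, a bigraded complex in which every $C^{i,j}$ is a free abelian group of finite rank, and whose quotient by $(h,r)$ is Baldridge's bigraded complex.
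\end{enumerate}
\end{Theorem}

In characteristic $2$ the hypothesis always holds, so Theorem~\ref{thm:flip} contains \cite[Theorems 2 and 5.1]{B}. Each of the two lifts meets the conjecture as it is worded, and each has a cost. In (1) the differential preserves the quantum grading only after reduction modulo $2$. In (2) the grading is kept, but infinitely many quantum degrees occur.

Flips are special cases of mutations (Definition~\ref{def:mut}). For mutations the hypothesis is exactly right.

\begin{Theorem}\label{thm:mut}
If $2x-h$ divides $2$ in $V$, then $C(\Gamma;V)$ is invariant under all mutations. If it does not, there are two mutant plane graphs whose cohomologies are not isomorphic.
\end{Theorem}

The lift that one would most like to be invariant comes from $V=\BZ[x]/(x^2)$, since it is bigraded and of finite rank. By Theorem~\ref{thm:mut} it is not invariant under mutation, so any argument for it must use something particular to flips. We obtain the following.

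\begin{Theorem}\label{thm:field}
Let $\BF$ be a field. The class of
\[ \sum_{i,j}\dim H^{i,j}\big(\Gamma;\BF[x]/(x^2)\big)\,z^iq^j \]
in $\BZ[z^{\pm1},q^{\pm1}]/(1-z^2q^2)$ depends only on $(G,M)$.
\end{Theorem}

In other words, the cohomology is an invariant when it is graded by $j-i$ and by the parity of $i$. By the universal coefficient theorem, the rank of $H(\Gamma;\BZ[x]/(x^2))$ and, for each prime $p$, its number of $p$-primary cyclic summands are invariants of $(G,M)$. We do \emph{not} prove invariance of the individual groups $H^{i,j}(\Gamma;\BZ[x]/(x^2))$.

\subsection{Earlier work}
The twisted variables and the ordering of circles that make the signs work are due to Manturov \cite{Man}. Baldridge, Kauffman and Rushworth \cite{BKR} transported his theory from virtual links to ribbon graphs, and their flip invariance statement is over $\BZ_2$. The theories of Baldridge--McCarty \cite{BMc} and Collison--Tubbenhauer \cite{CT} are likewise invariants of a ribbon graph. Bhattacharyya \cite{Bh} treats integer coefficients and flip invariance of a stable homotopy type for those pairs whose hypercube has no face of type $m\circ\Delta=A\circ A$. Our results put no restriction on $(G,M)$.

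For classical links, mutation invariance modulo $2$ is due to Bloom \cite{Bl} and Wehrli \cite{W2}; see also \cite{KWZ1}. Wehrli \cite{W1} showed that it fails over $\BZ$, and our counterexample adapts his. Kotelskiy, Watson and Zibrowius \cite{KWZ2} recently proved that reduced Khovanov homology over any field is invariant under component-preserving mutation. That theorem does not cover the unreduced, virtual complexes considered here.

We compute with Lee's basis of orientations \cite{Lee}. The isomorphism in Theorem~\ref{thm:flip} deforms the map $S$ of \cite{B}. The proof of Theorem~\ref{thm:field} uses a three-object version of the algebra of \cite{KWZ1}, together with the observation made there that mutation acts on it by signs.

\subsection{Outline of the paper}
Section~\ref{sec:graphs} expresses flips as mutations, and Section~\ref{sec:theory} builds the complex. Section~\ref{sec:inv} proves Theorem~\ref{thm:flip} and the first half of Theorem~\ref{thm:mut}. Section~\ref{sec:field} proves Theorem~\ref{thm:field}. The examples in Section~\ref{sec:ex} include the second half of Theorem~\ref{thm:mut}.

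\section{Planar trivalent graphs}\label{sec:graphs}

\subsection{Diagrams and states}
A \emph{diagram} $\Gamma$ consists of a trivalent multigraph $G$, a perfect matching $M$, and labels. The graph need not be planar and may contain vertexless circles. For each $e\in M$, the two non-matching half-edges at one end of $e$ are labelled $e_1,e_2$, and those at the other end $e_3,e_4$.

The \emph{$0$-smoothing} of $e$ deletes $e$ and joins $e_1$ to $e_3$ and $e_2$ to $e_4$. The \emph{$1$-smoothing} joins $e_1$ to $e_4$ and $e_2$ to $e_3$. Each $\alpha\in\{0,1\}^M$ gives a \emph{state} $\Gamma_\alpha$, which is a union of $k_\alpha$ circles. We write $|\alpha|=\sum_e\alpha_e$. The labellings with the same two smoothings differ by $(12)(34)$, $(13)(24)$ or their product.

A plane graph with a perfect matching becomes a diagram when $e_1$ and $e_3$ are chosen on the same side of $e$.

\subsection{Flip moves and mutations}
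A \emph{flip} reflects the part of a plane graph inside a disk. We use the following form of Whitney's theorem, applied to each component of $G$.

\begin{theorem}[{\cite[Theorem 2.6]{B}}]\label{thm:whitney}
Any two plane drawings of a connected pair $(G,M)$ are related by isotopies and flips. The boundary of each flipping disk crosses no edge, or one matching edge, or two distinct edges of which both or neither lie in $M$. Each of these edges is crossed once.
\end{theorem}

\begin{definition}\label{def:mut}
Cut a diagram at four points $a,b,c,d$ of its non-matching edges. Suppose that it falls into an \emph{inner part} and an \emph{outer part}, not necessarily connected, and that each cut gives one end to each part. The \emph{mutant} $\tilde\Gamma$ is obtained by regluing the ends along the permutation $(ab)(cd)$.
\end{definition}

\begin{lemma}\label{lem:flipmut}
Each flip in Theorem~\ref{thm:whitney} either preserves all smoothings or is a mutation.
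\end{lemma}

\begin{proof}
A flip reverses the cyclic order at the vertices in the disk. It therefore exchanges the two smoothings of each matching edge that crosses the boundary, and preserves all other smoothings.

Suppose that two matching edges $e',e''$ cross the boundary. Cut the non-matching half-edges at the end of $e'$ in the disk, at points $a,b$, and those at the end of $e''$ in the disk, at points $c,d$. Assign $e'$ and $e''$ to the outer part. Regluing by $(ab)(cd)$ exchanges their smoothings, as required.

If only $e'$ crosses the boundary, choose $a,b$ in the same way. Let $c,d$ be the ends of a short arc of a non-matching edge outside the disk, and add this arc to the inner part.
\end{proof}

\section{The cohomology theory}\label{sec:theory}

\subsection{The cochain complex}
A \emph{dart} $f$ is a non-matching edge or vertexless circle with a direction, and $\bar f$ is its reverse. Cut points are regarded as subdividing edges, which affects none of the definitions. In a state, each dart orients the circle on which it lies. Let $A_\alpha$ be the commutative $R$-algebra with a generator $x_f$ for each dart and relations
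\[ x_f^2=hx_f+t,\qquad x_{\bar f}=h-x_f,\qquad x_f=x_g, \]
the last whenever $f$ and $g$ orient the same circle of $\Gamma_\alpha$ in the same way. Choosing a dart on each circle identifies $A_\alpha$ with $V^{\ot k_\alpha}$. Let $L_\alpha\cong\BZ$ be the top exterior power of the free abelian group on the circles. Set
\[ C^i(\Gamma;V)=\bigoplus_{|\alpha|=i}A_\alpha\ot L_\alpha . \]

Let $\alpha'$ be obtained from $\alpha$ by changing $\alpha_e$ from $0$ to $1$. Let $f_1,f_2$ be the darts that run along $e_1,e_2$ toward $e$. The map $\del_e\colon A_\alpha\ot L_\alpha\to A_{\alpha'}\ot L_{\alpha'}$ is defined in three cases.
\begin{enumerate}
\item \emph{Merge.} The darts $f_1,f_2$ lie on distinct circles $\cc_1,\cc_2$ of $\Gamma_\alpha$, which fuse into $\cc$. The rule $x_f\mapsto x_f$ gives a surjection $\mu\colon A_\alpha\to A_{\alpha'}$ with kernel $(x_{f_1}-x_{f_2})$. Put $\del_e=\mu\ot\ell_e$, where $\ell_e(\cc_1\wedge\cc_2\wedge\omega)=\cc\wedge\omega$.
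\item \emph{Split.} The darts $f_1,f_2$ lie on distinct circles $\cc_1,\cc_2$ of $\Gamma_{\alpha'}$. There is now a surjection $\mu\colon A_{\alpha'}\to A_\alpha$ as above. Put $\del_e=\Delta\ot\ell_e$, where
\[ \Delta(\mu(\xi))=(x_{f_1}+x_{f_2}-h)\,\xi,\qquad \ell_e(\cc\wedge\omega)=\cc_1\wedge\cc_2\wedge\omega . \]
This is well defined because $(x_{f_1}+x_{f_2}-h)(x_{f_1}-x_{f_2})=0$.
\item If $k_{\alpha'}=k_\alpha$, put $\del_e=0$.
\end{enumerate}
The differential is $\del=\sum_e\del_e$. In the graded case, give $1\in A_\alpha$ the quantum degree $k_\alpha+|\alpha|$ and let multiplication by $x_f$ have degree $-2$. Then $\del$ preserves the quantum degree. For $V=\BZ_2[x]/(x^2)$ the three maps are the maps $m$, $\Delta$ and $A$ of \cite{B}.

\subsection{Orientations}
Every $C(\Gamma;V)$ is obtained by base change from the \emph{universal} complex, which is the case $R=U:=\BZ[h,t]$. Embed $U$ in $U'=\BZ[y,y']$ by $h=y+y'$ and $t=-yy'$, and put $\delta=y-y'$.

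An \emph{orientation} $o$ chooses a direction on every non-matching edge and vertexless circle. Let $\Or(\alpha)$ be the set of orientations that are coherent along every circle of $\Gamma_\alpha$. For $o\in\Or(\alpha)$, set $x_f(o)=y$ if $f$ agrees with $o$, and $x_f(o)=y'$ otherwise. In this way each $\xi\in A_\alpha\ot L_\alpha$ becomes a function $\Or(\alpha)\to U'\ot L_\alpha$. The function determines $\xi$, because evaluation on square-free monomials is a tensor power of the nonsingular matrix $\left(\begin{smallmatrix}1&y\\1&y'\end{smallmatrix}\right)$.

Suppose that $o\in\Or(\alpha)\cap\Or(\alpha')$. Then either $e_1,e_2$ point toward $e$ and $e_3,e_4$ point away from it, or the reverse holds. Write $\epsilon_e(o)=+1$ or $-1$ accordingly. Such an $o$ exists only for a merge or a split. Put $\nu=0$ for a merge and $\nu=1$ for a split. The definitions give, for $o\in\Or(\alpha')$,
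\begin{equation}\label{eq:del}
(\del_e\xi)(o)=\begin{cases}(\epsilon_e(o)\,\delta)^{\nu}\,\ell_e\,\xi(o)& \text{if } o\in\Or(\alpha),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

The map $\ell^o_e=\epsilon_e(o)^\nu\ell_e$ is given by the same rule as $\ell_e$, with the two circles ordered by the \emph{incoming} pair of half-edges, $(e_1,e_2)$ or $(e_3,e_4)$. Indeed, $e_3$ lies on $\cc_1$ in a merge and on $\cc_2$ in a split. Hence the relabelling $(13)(24)$ fixes $\del_e$, and $(12)(34)$ negates it. Multiplication by $(-1)^{\alpha_e}$ undoes this sign, so up to isomorphism the complex depends only on the smoothings.

\begin{proposition}\label{prop:dd}
The maps $\del_e$ and $\del_{e'}$ anticommute for $e\ne e'$. Hence $\del^2=0$.
\end{proposition}

\begin{proof}
Fix a square face of the hypercube and an orientation $o$. By \eqref{eq:del}, both composites vanish at $o$ unless $o$ orients all four states. If it does, the two paths contain the same number of splits. So it suffices to show that the square of isomorphisms $\ell^o$ anticommutes. The rules for merging and splitting are mutually inverse, so we may start at any corner. Choose a corner with the most circles. Both steps away from it are merges.

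The merge rule can be written $(\cc_1-\cc_2)\wedge\omega\mapsto\bar\omega$, where the bar denotes the image after identifying $\cc_1$ with $\cc_2$. Suppose that $e$ and $e'$ merge different pairs of circles. Then the two composites send $(\cc_1-\cc_2)\wedge(\cc_1'-\cc_2')\wedge\omega$ to opposite elements.

Otherwise both merge $\cc_1$ and $\cc_2$. Let $(p_1,p_2)$ and $(p_1',p_2')$ be the incoming pairs at $e$ and $e'$. Reversing the second pair changes two signs in the square, so we may assume that $p_i$ and $p_i'$ lie on $\cc_i$. Following the orientation in the opposite corner, we find that $p_1$ and $p_2'$ lie on one circle, and that $p_2$ and $p_1'$ lie on the other. Write $[p]$ for the circle there that contains $p$. The composites send $\cc_1\wedge\cc_2\wedge\omega$ to $[p_1']\wedge[p_2']\wedge\omega$ and $[p_1]\wedge[p_2]\wedge\omega$, which are opposite.
\end{proof}

\section{The cochain complex is invariant under flip moves}\label{sec:inv}

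Let $\tilde\Gamma$ be a mutant of $\Gamma$. The two diagrams have the same matching edges and the same darts. We first define an isomorphism on functions of orientations, and then show that it preserves the polynomial functions.

\subsection{Defining the map $\Phi$}
In a state, the inner part consists of $k_\inn$ closed circles and two arcs. The arcs pair the ends as $ab|cd$, $ac|bd$ or $ad|bc$. The outer part has a pairing in the same way. Two circles cross the cut if the pairings agree, and one does otherwise. Since $(ab)(cd)$ preserves each pairing, $\Gamma_\alpha$ and $\tilde\Gamma_\alpha$ have the same number of circles.

There are two bijections between their circles. Both fix the circles that avoid the cut. One matches circles with the same outer arcs, and the other matches circles with the same inner arcs. They agree unless the inner and outer pairings are equal and different from $ab|cd$, in which case they differ by a transposition. Put $\kappa_\alpha=1$ in that case and $\kappa_\alpha=0$ otherwise.

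Let $J_\alpha\colon L_\alpha\to\tilde L_\alpha$ be induced by the outer bijection. The maps $\ell_e$ respect the outer bijection when $e$ is outer, and the inner bijection when $e$ is inner. Thus
\begin{equation}\label{eq:J}
\tilde\ell_eJ_\alpha=J_{\alpha'}\ell_e\quad(e\text{ outer}),\qquad
\tilde\ell_eJ_\alpha=(-1)^{\kappa_\alpha+\kappa_{\alpha'}}J_{\alpha'}\ell_e\quad(e\text{ inner}).
\end{equation}

An orientation $o\in\Or(\alpha)$ points inward at exactly two of the four ends. Put $\gamma(o)=+1$ if it points the same way at $a$ and $b$, and $\gamma(o)=-1$ otherwise. If $\gamma(o)=+1$, let $\tilde o=o$. If $\gamma(o)=-1$, let $\tilde o$ be $o$ reversed on the inner part. In both cases the directions match after regluing. So $o\mapsto\tilde o$ is a bijection from $\Or(\alpha)$ to the orientations of $\tilde\Gamma_\alpha$, and its rule does not involve $\alpha$.

Let $u_\alpha=0$ if the inner pairing is $ab|cd$, and $u_\alpha=1$ otherwise. Put $n_\alpha=|\alpha_\inn|+k_\inn-u_\alpha$, where $\alpha_\inn$ is the restriction of $\alpha$ to the inner edges. Define signs
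\[
\sigma(\alpha,+1)=\begin{cases}-1&\text{if the inner pairing is }ad|bc,\\+1&\text{otherwise,}\end{cases}
\qquad \sigma(\alpha,-1)=(-1)^{\lfloor n_\alpha/2\rfloor}.
\]
These depend only on $\alpha_\inn$. Finally, set
\begin{equation}\label{eq:Phi}
(\Phi\xi)(\tilde o)=\sigma(\alpha,\gamma(o))\,J_\alpha\,\xi(o).
\end{equation}
The same construction applied to $\tilde\Gamma$ gives the inverse of $\Phi$.

\subsection{Proof that $\Phi$ is a chain map}

\begin{lemma}\label{lem:chain}
The map $\Phi$ commutes with each operator \eqref{eq:del}.
\end{lemma}

\begin{proof}
Let $o\in\Or(\alpha')$. Both composites vanish at $\tilde o$ unless $o\in\Or(\alpha)$, so assume this and put $\gamma=\gamma(o)$. If $e$ is outer, then $\epsilon_e(\tilde o)=\epsilon_e(o)$ and $\sigma$ does not change along $e$. The claim then follows from \eqref{eq:J}.

If $e$ is inner, then $\epsilon_e(\tilde o)=\gamma\,\epsilon_e(o)$. By \eqref{eq:J} we must show that
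\begin{equation}\label{eq:sign}
\sigma(\alpha',\gamma)=\gamma^\nu(-1)^{\kappa_\alpha+\kappa_{\alpha'}}\sigma(\alpha,\gamma).
\end{equation}
Exactly two pairings are compatible with the directions of $o$ at the ends. The outer pairing and the inner pairings of $\alpha$ and $\alpha'$ are among them.

If $\gamma=+1$, the two pairings are $ac|bd$ and $ad|bc$. So $\kappa$ changes exactly when the inner pairing changes, which is \eqref{eq:sign}.

If $\gamma=-1$, one of the two is $ab|cd$. Define $v\in\{0,1\}$ from the outer pairing as $u$ was defined from the inner one. Then $\kappa=uv$, and the number of circles crossing the cut is $2-u-v+2\kappa$. Along $e$ the quantity $|\alpha|+k_\alpha$ increases by $2\nu$. Therefore
\[ 2\nu=(n_{\alpha'}-n_\alpha)+2(\kappa_{\alpha'}-\kappa_\alpha), \]
which gives \eqref{eq:sign}.
\end{proof}

\subsection{Proof that $\Phi$ is defined over $V$}

\begin{proposition}\label{prop:mut}
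If $2x-h$ divides $2$ in $V$, then $C(\Gamma;V)\cong C(\tilde\Gamma;V)$. In the graded case the isomorphism preserves both gradings.
\end{proposition}

\begin{proof}
Let $f_a,f_b$ be the outer darts that point at the ends $a,b$. Multiplication by $x_{f_a}$ commutes with $\del$. So the universal complexes $C$ and $\tilde C$ of $\Gamma$ and $\tilde\Gamma$ are complexes of free $U'$-modules, with $y$ acting as $x_{f_a}$ and $y'$ as $h-x_{f_a}$. Put
\[ W=U'[\beta]/(\beta\delta-2). \]
This is a domain, since $\beta\delta-2$ is irreducible in $\BZ[y,y',\beta]$. Evaluation on the orientations that agree with $f_a$ is $U'$-linear. As before, it embeds $C\ot_{U'}W$ and $\tilde C\ot_{U'}W$ in spaces of functions, now with values in $W\ot L_\alpha$ and $W\ot\tilde L_\alpha$. The rule $o\mapsto\tilde o$ preserves agreement with $f_a$.

Let $w=y-x_{f_b}$. It takes the value $0$ when $\gamma=+1$ and the value $\delta$ when $\gamma=-1$. Hence $\gamma=1-\beta w$. For an outer dart we have $x_f(o)=x_f(\tilde o)$. For an inner dart we have
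\begin{equation}\label{eq:key}
x_f(o)=\big(x_f-w+\beta w\,(y-x_f)\big)(\tilde o).
\end{equation}
Indeed, the right side is $x_f(\tilde o)$ when $w=0$, and is $y+y'-x_f(\tilde o)$ when $w=\delta$.

For fixed $\alpha$, the sign $\sigma(\alpha,\gamma)$ is one of the functions $\pm1$, $\pm\gamma$. So $\Phi$ substitutes polynomials over $W$ for the variables and then multiplies by a polynomial over $W$. The same holds for its inverse. By Lemma~\ref{lem:chain}, $\Phi$ is an isomorphism of complexes $C\ot_{U'}W\to\tilde C\ot_{U'}W$. It is homogeneous when $\beta$ has degree $2$.

Finally, $U'\ot_UR=V$ by $y\mapsto x$, so $C(\Gamma;V)=C\ot_{U'}V$, and likewise for $\tilde\Gamma$. The map $U'\to V$ sends $\delta$ to $2x-h$. By hypothesis it extends to $W$, and in the graded case the image of $\beta$ can be chosen of degree $2$. Base change along $W\to V$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
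Invariance follows from Theorem~\ref{thm:whitney}, Lemma~\ref{lem:flipmut} and Proposition~\ref{prop:mut}. In case (1) we have $(2x-2)(x-1)=2$, and $V/2V=\BZ_2[x]/(x^2)$. In case (2) we have $(2x-h)\,r(rx-1)=2$. With $r$ in degree $2$, the ring $R$ is $\BZ$ in each even degree, and $R/(h,r)=\BZ_2$.
\end{proof}

\begin{remark}\label{rem:one}
In characteristic $2$ we may take $\beta=0$. Then \eqref{eq:key} is the translation $x_f\mapsto x_f+x_{f_a}+x_{f_b}$.

For a flip across a single matching edge, the inner pairing is always $ab|cd$, so $\gamma=-1$. Up to sign, $\Phi$ is then the substitution $x_f\mapsto h-x_f$ on inner darts. Such flips therefore preserve $C(\Gamma;V)$ for \emph{every} $V$.
\end{remark}

\begin{corollary}
If $2x-h$ divides $2$ in $V$, then Khovanov's link homology over $V$ \cite{K} is invariant, up to an overall shift, under all Conway mutations. This includes Lee homology with integer coefficients, where $V=\BZ[x]/(x^2-1)$.
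\end{corollary}

\begin{proof}
Replace each crossing by a matching edge with the same two smoothings. A checkerboard coloring gives one orientation $o$ that orients every state. With respect to its darts, the maps $\del_e$ are the multiplication and comultiplication of $V$ times the signs $\ell_e^o$. These signs anticommute on every face, so $C(\Gamma;V)$ is Khovanov's complex up to a shift. A Conway mutation of a link diagram is a mutation in the sense of Definition~\ref{def:mut}.
\end{proof}

\section{Flip moves when $x^2=0$}\label{sec:field}

We now prove Theorem~\ref{thm:field}. Characteristic $2$ is covered by Theorem~\ref{thm:flip}, so we may assume that $\BF$ is algebraically closed and that $2\neq0$. We work with $R=\BF[t]$ and $h=0$, and set $t=0$ at the end. By Remark~\ref{rem:one}, only flips across two matching edges remain.

\subsection{Complexes for diagrams with four ends}
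Let $\CB$ be the $\BF$-linear category whose objects are the pairings
\[ I=ac|bd,\qquad X=ad|bc,\qquad E=ab|cd. \]
Its morphisms are generated by \emph{saddles} $S_{uv}\colon u\to v$ for $u\neq v$, subject to $S_{vw}S_{uv}=0$ for $w\ne u$. A nonzero path of positive length goes back and forth between two objects. We call this pair of objects its \emph{color}. Each object has two colors, and paths of different colors compose to zero.

A \emph{complex over $\CB$} has finitely many generators $g$. Each carries an object, a homological degree, and an internal degree $n(g)$. The entry of the differential from $g$ to $g'$ is a combination of paths of length $n(g')-n(g)$. We write $[i]\{n\}$ for the upward shift of the two degrees.

For an outer part $O$, let $F_O(u)$ be the complex of the diagram obtained by closing $O$ with two arcs of pairing $u$. For each $u\ne v$, fix a labelled inner part consisting of one matching edge $e$ with smoothings $u$ and $v$. Let $S_{uv}$ act by $(-1)^{|\alpha_O|}\del_e$, where $\alpha_O$ is the outer state. By Proposition~\ref{prop:dd} this is a chain map $F_O(u)\to F_O(v)$. No choice of directions at the four ends is compatible with all three pairings, so \eqref{eq:del} shows that the relations of $\CB$ hold.

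Let $f,f'$ be darts on the two arcs of $u$. By \eqref{eq:del}, the two loops $S_{vu}S_{uv}$ at $u$ act as $\pm(x_f+x_{f'})$ and $\pm(x_f-x_{f'})$, with signs independent of $O$. Since $2$ is invertible, every polynomial in $x_f$, $x_{f'}$ and $t=x_f^2$ is the action of an endomorphism of $u$ that does not depend on $O$.

If $O$ is a pair of arcs with pairing $u$, then
\[ F_O(u)=\BF[x_f,x_{f'}]/(x_f^2-x_{f'}^2),\qquad F_O(v)=\BF[x]\quad(v\neq u). \]
Acting on $1$ then gives an isomorphism $\Hom_\CB(u,-)\cong F_O$, up to a shift. This has two consequences. First, a morphism of $\CB$ is determined by its actions on the $F_O$. Second, for general $O$ each outer state contributes a finite sum of shifted copies of such a module. So $F_O$ is a bounded complex of finitely generated projective graded $\CB$-modules.

For a complex $T$ over $\CB$, let $F_O(T)$ be the total complex, with differential $\del_O+(-1)^{|\alpha_O|}F_O(d_T)$. Internal degrees shift the quantum grading.

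\begin{lemma}\label{lem:tangle}
For each inner part there is a complex $T$ over $\CB$ such that, for every $O$, the complex of the glued diagram is isomorphic to $F_O(T)$.
\end{lemma}

\begin{proof}
Order and orient the closed circles of each inner state. A generator $g$ of $T$ is an inner state together with a square-free monomial in the variables of its closed circles. Its object is the inner pairing. Its homological degree is $|\alpha_\inn|$, and $n(g)$ is $|\alpha_\inn|+k_\inn$ minus twice the number of variables in the monomial. Put the closed inner circles last in the wedge product. This identifies the underlying modules, and the outer edges act by $\del_O$.

An inner edge that changes the pairing acts by $\pm(-1)^{|\alpha_O|}S_{uv}$. Any other inner edge either acts by zero for all $O$, or creates or absorbs a closed inner circle. In the latter case it acts by $\pm(-1)^{k}$ times a matrix of polynomials in $x_f,x_{f'},t$, where $k$ is the number of circles other than closed inner ones. The signs $\pm$ and the matrices depend only on the inner state.

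In quantum degree $j$ we have $k\equiv j+n(g)+|\alpha_O|\pmod 2$. Rescaling by $(-1)^{jk_\inn}$ removes the factor $(-1)^j$, and the factor $(-1)^{n(g)}$ can be absorbed in the matrix. The inner edges now act by $(-1)^{|\alpha_O|}F_O(d_T)$, with $d_T$ independent of $O$. Since $F_O(d_T^2)=0$ for all $O$, we have $d_T^2=0$.
\end{proof}

\subsection{Adding a matching edge}
Relabelling an edge changes $\del_e$ by a sign that does not depend on the rest of the diagram. So permutations of the four ends act on $\CB$, taking saddles to saddles up to sign. Let $\lambda$ be the action of $(ab)$ composed with the automorphism that negates every saddle. Define $\rho$ in the same way from $(cd)$. These are commuting involutions that exchange $I$ and $X$ and fix $E$. Their product $\tau=\lambda\rho$ is the action of $(ab)(cd)$. Thus the mutant has complex $F_O(\tau T)$.

Let $O+e'$ be the outer part obtained by attaching a matching edge $e'$ to the ends $a,b$ of $O$, with its other two half-edges as the new ends $a,b$. Its two smoothings give $F_O(u)$ and $F_O(\lambda u)$. The negation in $\lambda$ accounts for the sign $(-1)^{\alpha_{e'}}$. The map $(-1)^{|\alpha_O|}\del_{e'}$ is the action of a morphism $s_u\colon u\to\lambda u$. Here $s_E=0$, while $s_I$ and $s_X$ are saddles up to sign.

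By Proposition~\ref{prop:dd}, $s$ is natural: $s_v\varphi=\lambda(\varphi)s_u$ for $\varphi\colon u\to v$. Taking $\varphi=s_I$ shows that $\lambda(s_u)=s_{\lambda u}$. So every complex $T$ has a chain map $s_T\colon T\to\lambda T\{1\}$, and
\[
F_{O+e'}(T)=F_O(PT),\qquad PT=\Big(T\oplus\lambda T[1]\{1\},\ \begin{pmatrix}d_T&0\\ s_T&-\lambda d_T\end{pmatrix}\Big).
\]
The map $P(s_T)\colon PT\to P\lambda T\{1\}$ is null-homotopic. The homotopy is the identity map from the copy of $\lambda T$ in the source to the copy in the target. A matching edge $e''$ at $c,d$ gives in the same way a map $s'_T\colon T\to\rho T\{1\}$ and a cone $P'T$.

Call $T$ \emph{split} if $s_T$ and $s'_T$ are both null-homotopic. Summands of split complexes are split.

\begin{lemma}\label{lem:Y}
Let $O=O_0+e'+e''$. There is a split complex $Y$ such that $F_O(T)/tF_O(T)$ and $\Hom(Y,T)$ have naturally isomorphic cohomology for all $T$.
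\end{lemma}

\begin{proof}
Since $F_O$ is free over $\BF[t]$, the quotient $F_O/tF_O$ is quasi-isomorphic to the cone of $t$ on $F_O$. This cone is a bounded complex of finitely generated projective modules. By Yoneda's lemma it is $\Hom(Y,-)$ for some $Y$.

We have $F_O(T)=F_{O_0+e''}(PT)$, and $P(s_T)$ is null-homotopic. So $s_T$ induces zero on the cohomology of $\Hom(Y,T)$. Taking $T=Y$ and evaluating on the identity gives $s_Y\simeq0$. The argument for $s'_Y$ is the same.
\end{proof}

\subsection{Strings and bands}
A \emph{string} is a complex whose generators lie along a line. Consecutive generators are joined by an arrow labelled with a path of positive length, and the two arrows at any generator have different colors. A \emph{band} is defined in the same way on a cycle that is not a proper power. In a band, each generator is tensored with a nonzero finite-dimensional vector space, and one arrow carries an invertible matrix, the \emph{monodromy}. The labelled cycle, up to shifts, is the \emph{shape} of the band.

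The objects $u\{n\}$ with $|n|\le N$ are the indecomposable projectives of a finite-dimensional gentle algebra. Over such an algebra, every bounded complex of finitely generated projectives is homotopy equivalent to a direct sum of strings and bands \cite[Theorem 3]{BeM} (see \cite[Section 2]{ALP}). Hence the same is true of complexes over $\CB$.

The automorphism $\tau$ fixes the objects and multiplies each arrow by a sign. Call a shape \emph{odd} if the product of these signs is $-1$. Rescaling generators shows that $\tau Z\cong Z$ for every string or band $Z$, unless $Z$ is a band of odd shape. In that case $\tau$ negates the monodromy.

Part (1) of the next lemma is a case of the results of \cite{ALP}. We prove it because the same decomposition gives part (2).

\begin{lemma}\label{lem:bands}
\begin{enumerate}
\item Let $Z'$ be a band, and let $Z$ be a string or a band of a different shape. Then $\Hom(Z,Z')$ and $\Hom(Z,\tau Z')$ have isomorphic bigraded cohomology.
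\item If one band of an odd shape is split, then so is every band of that shape.
\end{enumerate}
\end{lemma}

\begin{proof}
For strings or bands $Z,Z'$, the complex $\Hom(Z,Z')$ is spanned by triples $(g,g',\varphi)$ tensored with linear maps. Here $\varphi$ is a path from the object of $g$ to that of $g'$. Fix the internal degree $n(g')-n(g)-\operatorname{length}(\varphi)$.

A \emph{segment} of a given color is either an arrow of that color with its two ends, or a generator that has the color but no arrow of it. A \emph{block} is a pair of segments of the same color, one in $Z$ and one in $Z'$. The triples between these segments in which $\varphi$ has that color span a subcomplex. The remaining triples $(g,g',\mathrm{id})$ are called \emph{links}. A link meets two blocks, one for each color of its object. Its differential lies in those blocks, and no link occurs in a differential.

Arrows have positive length, so a block meets at most two links of the fixed degree. If it meets two, its segments are arrows $g_1\to g_2$ and $g_1'\to g_2'$ with the same label, and the links are $(g_1,g_1')$ and $(g_2,g_2')$. Hence $\Hom(Z,Z')$ is a direct sum of subcomplexes, indexed by linear or circular chains of blocks and links.

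A circular chain reads the same periodic word on $Z$ and $Z'$, so it occurs only for bands of the same shape. A linear chain lifts to the universal covers of $Z$ and $Z'$, where the monodromies can be removed by a change of basis. Its subcomplex is therefore the one for trivial rank one monodromies, tensored with a space of linear maps. This proves (1).

For (2), let $Z$ have odd shape and take $Z'=\lambda Z$, in internal degree $-1$. Every generator with object $I$ or $X$ lies on exactly one arrow $p$ of color $\{I,X\}$. So $s_Z=\sum_ps_p$, where $s_p$ is a cycle in the block $(p,\lambda p)$. For an arrow $p\colon g_1\to g_2$, this block can meet only the link $(g_2,\lambda g_1)$, and only if $p$ has length one. It is thus an end of a linear chain.

We claim that no chain contains two such blocks. Suppose that one does. The cycle has an even number $2l$ of arrows, because each arrow changes the homological degree by one. Number them modulo $2l$ so that the chain starts at $(p_0,\lambda p_0)$. It runs through the blocks $(p_m,\lambda p_{-m})$ and must end at $m=l$. For $0<m<l$, the arrows $p_m$ and $\lambda p_{-m}$ have the same label. Since $\tau$ commutes with $\lambda$, it gives $p_m$ and $p_{-m}$ the same sign. Each of $p_0$ and $p_l$ is labelled $S_{IX}$ or $S_{XI}$. These two saddles are exchanged by $\lambda$ up to sign, so they also receive the same sign. The product of all the signs is then $+1$, a contradiction.

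Consequently $s_Z\simeq0$ if and only if each $s_p$ is a boundary in its own chain. After the monodromy is removed along that chain, $s_p$ becomes the corresponding rank one cycle tensored with an invertible matrix. So the condition does not depend on the monodromy. The same argument with $\rho$ applies to $s'_Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:field}}
Consider a flip across matching edges $e',e''$, and cut as in Lemma~\ref{lem:flipmut}. The outer part has the form $O=O_0+e'+e''$. Let $T$ and $Y$ be given by Lemmas~\ref{lem:tangle} and~\ref{lem:Y}. Write $\pi(Z)$ and $\pi_0(Z)$ for the Poincar\'e polynomials of the cohomology of $F_O(Z)$ and $F_{O_0}(Z)$ after setting $t=0$. The two drawings have Poincar\'e polynomials $\pi(T)$ and $\pi(\tau T)$. Decomposing $T$, it suffices to show that
\[ \pi(Z)\equiv\pi(\tau Z)\pmod{1-z^2q^2} \]
for each string or band $Z$.

If $\tau Z\cong Z$, there is nothing to prove. So let $Z$ be a band of odd shape, and decompose $Y$ into strings and bands. If no summand of $Y$ has the shape of $Z$, then $\pi(Z)=\pi(\tau Z)$ by Lemma~\ref{lem:bands}(1).

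Otherwise that summand is split, and so $Z$ and $\tau Z$ are split by Lemma~\ref{lem:bands}(2). The map $s$ is also null-homotopic on $\rho Z=\lambda\tau Z$, because $s_{\lambda\tau Z}=\lambda(s_{\tau Z})$. Therefore
\[ PP'Z\simeq Z\oplus(\lambda Z\oplus\rho Z)[1]\{1\}\oplus\tau Z[2]\{2\}. \]
The same formula holds with $\tau Z$ in place of $Z$. This replacement exchanges the two middle summands, and it exchanges $Z$ with $\tau Z$. Since $F_O(Z)=F_{O_0}(PP'Z)$, we obtain
\begin{equation}\label{eq:defect}
\pi(Z)-\pi(\tau Z)=(1-z^2q^2)\big(\pi_0(Z)-\pi_0(\tau Z)\big).
\end{equation}
This completes the proof. \qed

\section{Examples of cohomology calculations}\label{sec:ex}

\begin{example}\label{ex:K4}
Let $\Gamma$ be the plane graph $K_4$, with non-matching cycle $1234$ and matching edges $13$ and $24$. The states $00,10,01,11$ have $1,1,1,2$ circles. The first two edge maps vanish, so $H^0=V$.

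In the state $11$, let $x_1$ and $x_2$ be the variables of the darts $2\to1$ and $4\to1$. The darts $1\to2$ and $3\to2$ then have variables $h-x_1$ and $x_2$. The images of the two splits are the ideals $(x_1+x_2-h)$ and $(x_2-x_1)$. Hence
\[ H^2(K_4;V)\cong Q:=V/(2x-h), \]
and every dart acts on $Q$ as $x$. For the lift in Theorem~\ref{thm:flip}(1), this gives $H^0=\BZ^2$ and $H^2=\BZ_2\oplus\BZ_2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:mut}]
The first statement is Proposition~\ref{prop:mut}. For the second, let $\Gamma=K_4\sqcup K_4$. Cut one non-matching edge of the first copy at $a,c$ and one of the second copy at $b,d$. Let the inner part consist of the large piece of the first copy and the short arc of the second. The mutant $\tilde\Gamma$ is a connected sum $K_4\#K_4$ together with a circle, and it is planar.

In top degree, the cohomology is the algebra of the last state modulo the four ideals that come from Example~\ref{ex:K4}. Thus
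\[ H^4(\Gamma;V)\cong Q\ot_RQ,\qquad H^4(\tilde\Gamma;V)\cong(Q\ot_VQ)\ot_RV=Q\ot_RV. \]
The first module is the quotient of the second by the ideal generated by $1\ot(2x-h)$. A surjective endomorphism of a finitely generated module over a commutative ring is injective \cite[Theorem 2.4]{Mat}. So if the two $R$-modules are isomorphic, then $1\ot(2x-h)=0$ in $Q\ot_RV=Q\oplus Qx$. The coefficient of $x$ shows that $2=0$ in $Q$. That is, $2x-h$ divides $2$.
\end{proof}

Lee's argument \cite{Lee} determines the free part of the first lift.

\begin{example}
Let $V=\BZ[x]/(x^2-2x)$, so that $\delta=2$. After $2$ is inverted, evaluation on orientations is an isomorphism, and by \eqref{eq:del} the complex is a direct sum over $o$. The states oriented by $o$ form a face of the hypercube, possibly empty, on which all edge maps are isomorphisms. This summand is acyclic unless the face is a single vertex. That happens exactly when $o$ orients each cycle of $G\setminus M$ coherently. So if $G\setminus M$ has $l$ cycles, then $H(\Gamma;V)$ has rank $2^l$, and all of its torsion is $2$-primary.
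\end{example}

\section{Conclusion}

The cohomology of a planar trivalent graph with a perfect matching lifts to characteristic zero as an invariant of the abstract pair, and Theorem~\ref{thm:mut} identifies all the algebras $V$ for which this follows from invariance under mutation.

It remains open whether the groups $H^{i,j}(\Gamma;\BZ[x]/(x^2))$ are invariant in each bidegree. Over a field, the proof of Theorem~\ref{thm:field} locates the only possible obstruction. A flip can change the Poincar\'e polynomial only through the terms \eqref{eq:defect}, and these require a split band of the same odd shape to occur in both $T$ and $Y$. We do not know whether any plane graph produces such a band.

\end{document}
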